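\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\begin{center}
\bf\Large A two-point formula for the minimax risk of\\
log-concave location families in every dimension
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how accurately the location of a known log-concave density on $\R^d$ can be estimated from $n$ observations, for all $d$ and $n$ and without regularity conditions. The shifts whose Bhattacharyya distance from the density is at most $d/n$ form a convex body. We prove that the $d$-th root of the determinant of the minimax covariance matrix equals the volume of this body to the power $2/d$, up to universal constants. For densities with an irreducible symmetry group this gives the minimax mean square error. For example, for the uniform distribution on the unit $\ell_p$ ball it is of order $d^{1-2/p}(1+\min\{n,d\}/p)/n^2$. Bodies of the same kind give optimal error regions at all confidence levels simultaneously. We also show that, without symmetry, the order of the two-point distances does not determine the mean square error.
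\end{abstract}

\section{Introduction}\label{s1}
Let $X_1,\ldots,X_n$ be independent with density $f(x-\theta)$, where $f$ is known and $\theta\in\R^d$ is not. For a fixed smooth $f$ and $n\to\infty$, the Fisher information describes the best possible error. It does not do so when it is infinite, as for the uniform distribution on a convex body, and it need not do so at a given $n$. A quantity that is always available is the Hellinger distance between two translates of $f$. Testing two translates against each other gives a lower bound on the error, the two-point bound (Le Cam \cite{LC}, Donoho and Liu \cite{DL}).

Compton and Valiant \cite{CV} studied when this bound is attainable at finite $n$ for $d=1$. They proved that it is attainable up to logarithms for every known unimodal density, and they also treated unknown densities; see also Wang and Gao \cite{WG}. In \cite[Section 6]{CV} they left higher dimensions as an open direction. There, even the form of the answer is not evident. For the uniform distribution on a unit cube and $n\ge d$, the longest shift at squared Hellinger distance $1/n$ has length of order $1/n$, and the longest at squared distance $d/n$ has length of order $d/n$. The optimal error is of neither order: it is $\sqrt d/n$.

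Several multivariate results are known. The methods of Le Cam \cite{LC}, Birg\'e \cite{Bi}, and Ibragimov and Has'minskii \cite{IH} place an estimator in a Hellinger ball around $\theta$. The cube shows that this can greatly overstate its covariance. Haussler and Opper \cite{HO} bounded the information in the sample from one side by Hellinger distances and from the other by Kullback--Leibler divergences, which may all be infinite here. Gupta, Lee and Price \cite{GLP} gave a finite-sample upper bound for general $f$ by the Fisher information of $f$ smoothed at radius $r$. For identity covariance it requires $r\le1$ and $n$ at least of order $d/r^4$, and for the cube it loses a power of $n/d$. Compton and Schramm \cite{CS} proved a lower bound by the Hellinger modulus for regression with Gaussian design, where the noise is one-dimensional. To our knowledge, no matching bounds were known for general multivariate log-concave densities.

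In this paper we settle the multivariate question for known log-concave densities. The right benchmark is the \emph{volume} of the set of shifts at Bhattacharyya distance at most $d/n$. It determines the determinant of the minimax covariance matrix, with universal constants, with no logarithmic factor, and with no relation between $n$ and $d$. For $n=1$ this statement is equivalent to the slicing theorem of Klartag and Lehec \cite{KL}, which we use. The difficulty for $n>1$ is that the covariance of the posterior distribution is random. Its determinant may be small for typical samples while the determinant of its mean is large. We exclude this by combining estimators from subsamples of sizes $1,2,4,\ldots$ with matrix weights chosen by a variational principle.

Section \ref{s2} recalls Pitman's estimator and the two-point distance. The results are stated in Section \ref{s3} and proved in Section \ref{s4}, using the combination of estimators constructed in Section \ref{s5}. In Section \ref{s6} we compute the risk for radial densities, convex bodies and $\ell_p$ balls, and we show that the determinant cannot in general be replaced by the trace.

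Throughout, $c$ and $C$ are positive universal constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. We write $|K|$ for the volume of a set in the relevant dimension, $\|\cdot\|_K$ for the norm with unit ball $K$, $P_F$ for the orthogonal projection onto $F$, $h$ for differential entropy, and $\preceq$ for the order of symmetric matrices.

\section{Pitman's estimator and the two-point distance}\label{s2}
From now on $f$ is a log-concave density on $\R^d$, taken upper semicontinuous. Write $X_i=\theta+Z_i$ and
\begin{align*}
U:=Z_1,\qquad Y:=(Z_2-Z_1,\ldots,Z_n-Z_1).
\end{align*}
The data are equivalent to $(\theta+U,Y)$. The pair $(U,Y)$ has the log-concave density
\begin{align*}
g(u,y)=f(u)\prod_{i=2}^n f(u+y_i).
\end{align*}
Let $g_Y$ be the density of $Y$. For $n=1$ the variable $y$ is absent and $g_Y=1$. Pitman's estimator \cite{Pi} and its covariance matrix are
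\begin{align*}
T_n:=X_1-\E[U|Y],\qquad V_n:=\E\Cov(U|Y).
\end{align*}
Equivalently, $T_n$ is the posterior mean for the flat prior. Every translation equivariant estimator has an error of the form $U+t(Y)$, so its second moment matrix is at least $V_n$. The same holds for equivariant estimators of a linear function of $\theta$. Moreover, $T_n$ is minimax among all estimators \cite{GS,Ki}: for every positive definite matrix $Q$,
\begin{align}
\inf_T\sup_\theta \E_\theta (T-\theta)^\top Q\,(T-\theta)=\Tr QV_n. \label{minimax}
\end{align}
In particular, the minimax mean square error is $\mathcal R_n:=\Tr V_n$. The minimum of \eqref{minimax} over $\det Q=1$ is $d(\det V_n)^{1/d}$. These formulas involve integrals over $nd$ variables and do not reveal the size of the risk.

We compare them with the Bhattacharyya distance, which is half the R\'enyi divergence of order $1/2$, and with its level sets:
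\begin{align*}
D(u):=-\log\int\sqrt{f(x)f(x+u)}\,dx,\qquad B(r):=\{u\mid D(u)\le r\}.
\end{align*}
The function $e^{-D}$ is continuous and even, equals $1$ at $0$, and vanishes at infinity. It is log-concave by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Pr}. Hence $B(r)$ is a symmetric convex body for $r>0$, and the convexity of $D$ gives
\begin{align}
B(\lambda r)\subset\lambda B(r)\quad(\lambda\ge1),\qquad
D(u)\ge r\bigl(\|u\|_{B(r)}-1\bigr). \label{scale}
\end{align}
The distance is additive over independent observations:
\begin{align}
\iint\sqrt{g(u,y)g(u+v,y)}\,du\,dy=e^{-nD(v)}. \label{tensor}
\end{align}
It controls testing, because the least sum of the two error probabilities for densities $p$ and $q$ is $\int\min\{p,q\}$, and
\begin{align}
\frac12\Bigl(\int\sqrt{pq}\Bigr)^2\le\int\min\{p,q\}\le\int\sqrt{pq}. \label{lecam}
\end{align}
The first inequality is the Cauchy--Schwarz inequality for $pq=\min\{p,q\}\max\{p,q\}$.

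\section{Main results}\label{s3}
Define
\begin{align*}
K_n:=B(d/n),\qquad \rho_n:=|K_n|^{1/d}.
\end{align*}
All statements in this section hold for every $d\ge1$, every $n\ge1$ and every log-concave density $f$ on $\R^d$.

\begin{thm}\label{thm1}
The minimax covariance matrix satisfies
\begin{align}
(\det V_n)^{1/d}\asymp\rho_n^2. \label{main}
\end{align}
Moreover, for every subspace $F$ of dimension $k\ge1$, the restriction $V_n|_F$ of the quadratic form $V_n$ satisfies
\begin{align}
(\det V_n|_F)^{1/k}\le C\,|P_FK_n|^{2/k}. \label{proj}
\end{align}
\end{thm}

We say that $f$ has \emph{irreducible symmetry} if it is invariant under a group of Euclidean isometries whose linear parts have no common invariant subspace except $\{0\}$ and $\R^d$. Radial densities have this property, and so do the uniform distributions on $\ell_p$ balls, Schatten balls and the regular simplex. Every eigenspace of $V_n$ is then invariant, so $V_n$ is a scalar matrix. This gives the following.

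\begin{cor}\label{cor1}
If $f$ has irreducible symmetry, then $\mathcal R_n\asymp d\rho_n^2$.
\end{cor}

Without symmetry, $K_n$ still determines the shape of $V_n$ outside a small proportion of directions. Let $M_n$ be the covariance matrix of the uniform distribution on $K_n$.

\begin{thm}\label{thm2}
The eigenvalues $\lambda_1\ge\cdots\ge\lambda_d$ of $M_n^{-1}V_n$ satisfy
\begin{align*}
\lambda_k\le C(d/k)^2\quad(1\le k\le d),\qquad
\frac1d\sum_{k=1}^d|\log\lambda_k|\le C.
\end{align*}
\end{thm}

As a check, let $f$ be Gaussian with covariance $\Sigma$. Then $D(u)=u^\top\Sigma^{-1}u/8$ and $M_n=\frac{8d}{d+2}\,\Sigma/n$, while $V_n=\Sigma/n$. Thus $M_n$ takes the place of the Cram\'er--Rao matrix.

The next theorem concerns error probabilities, from a constant down to the large deviation range. The estimator in it does not depend on the confidence level.

\begin{thm}\label{thm3}
Let $0<\delta\le1/2$ and $L:=d+\log(1/\delta)$. Then, for all $\theta$,
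\begin{align}
\Prob_\theta\{T_n-\theta\notin20B(L/n)\}\le\delta. \label{cover}
\end{align}
Conversely, if an estimator $T$ and a closed convex set $W$ satisfy $\Prob_\theta\{T-\theta\notin W\}\le\delta$ for all $\theta$, then
\begin{align}
|W|^{1/d}\ge e^{-8}\,|B(L/n)|^{1/d}. \label{converse}
\end{align}
\end{thm}

The proof of Theorem \ref{thm3} uses only the log-concavity of $g$ and \eqref{tensor}. It therefore holds in every linear model $X=H\theta+Z$ in which $H$ has full column rank and $Z$ has a log-concave density. One replaces $nD(u)$ by the Bhattacharyya distance between $Z$ and $Z+Hu$.

Finally, let $\kappa_n$ be the minimax risk of estimating the density $f(\cdot-\theta)$ by an arbitrary density $\hat f$ based on $n$ observations, under the loss ${\rm KL}(f(\cdot-\theta)\|\hat f)$. It has the order familiar from regular models, even when all divergences between distinct members of the family are infinite.

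\begin{cor}\label{cor2}
We have $\kappa_n\asymp d/n$.
\end{cor}

\section{Proofs of main results}\label{s4}
Besides the theorems of Pr\'ekopa and Brunn--Minkowski, we use two results from convex geometry. The first is the slicing theorem, proved by Klartag and Lehec \cite{KL} using a bound of Guan \cite{Gu}. It states that every random vector $\xi$ with a log-concave density on $\R^k$ satisfies
\begin{align}
(2\pi e)^{-1/2}e^{h(\xi)/k}\le(\det\Cov\xi)^{1/(2k)}\le Ce^{h(\xi)/k}. \label{slicing}
\end{align}
The left inequality is the maximum entropy property of the Gaussian law and needs no log-concavity. The second consists of the inequalities of Rogers and Shephard \cite{RS57,RS58}. For a convex body $K\subset\R^k$ and a subspace $E$ of dimension $j$,
\begin{align}
|K-K|\le4^k|K|,\qquad |P_EK|\,|K\cap E^\perp|\le\binom kj|K|. \label{RS}
\end{align}

We begin with two lemmas. The first says that the posterior density cannot be much higher than $1/|K_n|$. Its comparison with an exponential function is the usual proof of moment inequalities of Berwald--Borell type \cite{Bo}. For $g_Y(y)>0$, put
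\begin{align*}
p^*(y):=\sup_u\frac{g(u,y)}{g_Y(y)}.
\end{align*}

\begin{lem}\label{peak}
We have $\E p^*(Y)\le e^{5d}/|K_n|$.
\end{lem}
\begin{proof}
For $s\in\R$ and $t>0$, define
\begin{align*}
r(y,s):=|\{u\mid g(u,y)\ge e^{-s}\}|^{1/d},\qquad
m(t):=\iint_{r(y,s)>t}e^{-s}\,dy\,ds.
\end{align*}
The set $\{(u,y,s)\mid g(u,y)\ge e^{-s}\}$ is convex. By the Brunn--Minkowski inequality, so is $\{(y,s,t)\mid r(y,s)>t>0\}$. By Pr\'ekopa's theorem, $m$ is log-concave. Fubini's theorem gives
\begin{align}
d\int_0^\infty t^{d-1}m(t)\,dt=\iint e^{-s}r^d\,dy\,ds=\iint g\,du\,dy=1. \label{m1}
\end{align}
In the same way, using \eqref{tensor} and \eqref{lecam},
\begin{align}
2d\int_0^\infty t^{2d-1}m(t)\,dt
&=\iiint\min\{g(u,y),g(u+v,y)\}\,du\,dy\,dv\nonumber\\
&\ge\frac12\int e^{-2nD(v)}\,dv\ge\frac12e^{-2d}|K_n|. \label{m2}
\end{align}

The function $m$ is nonincreasing, log-concave, and finite by \eqref{m1}. So $m_0:=\lim_{t\downarrow0}m(t)$ is finite and positive. If $g_Y(y)=0$, then $r(y,s)=0$ for all $s$. If $g_Y(y)>0$, the support of the log-concave function $g(\cdot,y)$ has interior points. In that case $r(y,s)>0$ when $e^{-s}<\sup_ug(u,y)$, and $r(y,s)=0$ when $e^{-s}>\sup_ug(u,y)$. Hence $m_0=\E p^*(Y)$.

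Choose $a>0$ with $a^d=m_0\,d!$, and put $\Delta(t):=m(t)-m_0e^{-at}$. By \eqref{m1}, $\int_0^\infty t^{d-1}\Delta(t)\,dt=0$. The function $\log m(t)+at$ is concave and tends to $\log m_0$ at $0$. So there is $t_0\in(0,\infty)$ such that $\Delta\ge0$ before $t_0$ and $\Delta\le0$ after $t_0$. Therefore $\int_0^\infty t^{d-1}(t^d-t_0^d)\Delta(t)\,dt\le0$, which gives
\begin{align*}
2d\int_0^\infty t^{2d-1}m(t)\,dt\le\frac{m_0\,(2d)!}{a^{2d}}
=\frac1{m_0}\binom{2d}d\le\frac{4^d}{m_0}.
\end{align*}
With \eqref{m2}, we obtain $m_0|K_n|\le2\cdot4^de^{2d}\le e^{5d}$.
\end{proof}

\begin{lem}\label{tail}
For every $L\ge d$,
\begin{align}
\E\exp\Bigl(\frac L4\|T_n-\theta\|_{B(L/n)}\Bigr)\le e^{4L}. \label{mgf}
\end{align}
In particular, $\E\|T_n-\theta\|_{K_n}\le16$.
\end{lem}
\begin{proof}
Write $\|\cdot\|$ for $\|\cdot\|_{B(L/n)}$. Let $U'$ be a conditionally independent copy of $U$ given $Y$. The density of $(U,U',Y)$ is
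\begin{align*}
\frac{g(u,y)g(u',y)}{g_Y(y)}\le p^*(y)\sqrt{g(u,y)g(u',y)}.
\end{align*}
Thus \eqref{tensor} and \eqref{scale} give
\begin{align*}
\E\frac{e^{L\|U-U'\|/2}}{p^*(Y)}
&\le\int e^{L\|v\|/2-nD(v)}\,dv\le e^L\int e^{-L\|v\|/2}\,dv\\
&=e^L\,d!\,(2/L)^d\,|B(L/n)|\le e^L2^d|K_n|,
\end{align*}
where the last step uses $B(L/n)\subset(L/d)K_n$. By the Cauchy--Schwarz inequality and Lemma \ref{peak},
\begin{align*}
\E e^{L\|U-U'\|/4}\le(e^L2^de^{5d})^{1/2}\le e^{4L}.
\end{align*}
Since $T_n-\theta=\E[U-U'|U,Y]$, Jensen's inequality gives \eqref{mgf}. Taking $L=d$ and using Jensen's inequality again gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $h_n:=h(U|Y)$. By Lemma \ref{peak} and the left side of \eqref{slicing},
\begin{align}
d\log\rho_n-5d\le-\E\log p^*(Y)\le h_n\le h(T_n-\theta)
\le\frac12\log\det(2\pi eV_n). \label{entropy}
\end{align}
This proves the lower bound in \eqref{main}. The upper bound is the case $F=\R^d$ of \eqref{proj}, which we now prove.

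Compose $P_F$ with a linear isomorphism $F\to\R^k$ to obtain a map $\pi$ for which the uniform distribution on $K:=\pi K_n$ has identity covariance. Both sides of \eqref{proj} change by the same factor under this isomorphism, and $|K|^{1/k}\ge c$ by \eqref{slicing}. So it suffices to show that
\begin{align}
\log\det(\pi V_n\pi^\top)\le Ck. \label{goal}
\end{align}

Let $J\ge0$ be the largest integer with $2^{J+1}-1\le n$, so that $n<2^{J+2}$. Take disjoint subsamples of sizes $2^j$, $0\le j\le J$. Let $T^{(j)}$ be Pitman's estimator from the $j$-th subsample, and let $Y_j$ be the vector of differences within that subsample. Put
\begin{align*}
\varepsilon_j:=\pi(T^{(j)}-\theta),\qquad A_j:=\Cov(\varepsilon_j|Y_j).
\end{align*}
Given $Y_j$, the vector $\varepsilon_j$ has mean zero and a log-concave density on $\R^k$. The matrix $A_0$ is deterministic and positive definite. By \eqref{scale}, $K_{2^j}\subset(n/2^j)K_n$. So Lemma \ref{tail} gives
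\begin{align*}
\E\|\varepsilon_j\|_K\le\E\|T^{(j)}-\theta\|_{K_n}\le16n/2^j\le64\cdot2^{J-j}.
\end{align*}
Apply Lemma \ref{quarter} of Appendix \ref{A} conditionally on $Y_j$, and then Jensen's inequality. This yields $\E\Tr A_j^{1/4}\le Ck\,2^{(J-j)/2}$. Since $\log(1+x)\le4x^{1/4}$ for $x\ge0$,
\begin{align}
\sum_{j=0}^J\E\log\det(I+16^{j-J}A_j)
\le4\sum_{j=0}^J2^{j-J}\,\E\Tr A_j^{1/4}\le Ck. \label{sum}
\end{align}

Let $R_j=R_j(Y_j)$ be the matrices provided by Lemma \ref{combine} in Section \ref{s5}, and define
\begin{align*}
\tau_0:=\pi T^{(0)},\qquad\tau_j:=R_j\tau_{j-1}+(I-R_j)\pi T^{(j)}.
\end{align*}
The $R_j$ depend only on differences of observations, so $\tau_J$ is an equivariant estimator of $\pi\theta$. Its error $\eta_J$ therefore satisfies $\pi V_n\pi^\top\preceq\E\eta_J\eta_J^\top$. Lemma \ref{combine} and \eqref{sum} now give \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
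A linear change of coordinates does not change the $\lambda_k$, so we may assume that $M_n=I$. Let $F$ be spanned by eigenvectors of $V_n$ for $\lambda_1,\ldots,\lambda_k$. By \eqref{proj} and Lemma \ref{shadow} of Appendix \ref{A},
\begin{align*}
\lambda_k\le(\det V_n|_F)^{1/k}\le C|P_FK_n|^{2/k}\le C(d/k)^2.
\end{align*}
Since $\sum_k\log(d/k)\le d$, the positive parts of the numbers $\log\lambda_k$ have sum at most $Cd$. On the other hand, $\rho_n\ge c$ by \eqref{slicing}, so \eqref{main} gives $\sum_k\log\lambda_k\ge-Cd$. Hence the negative parts also have sum at most $Cd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{mgf} and Markov's inequality, the probability in \eqref{cover} is at most $e^{4L-5L}\le\delta$. For \eqref{converse}, we may assume that $|W|<\infty$. Put $t:=\log(1/\delta)$.

Let $\Theta:=[-b,b]^d$ and $\Theta':=[-b-\sqrt b,b+\sqrt b]^d$. We integrate the coverage probability over $\theta\in\Theta$ and separate the event $X_1\notin\Theta'$:
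\begin{align*}
\frac{|\Theta|}2
&\le|\Theta|\,\Prob\{\|U\|_\infty>\sqrt b\}
+\int_{\Theta'}\!\int\!\int_{T(x,y)-W}g(x-\theta,y)\,d\theta\,dy\,dx\\
&\le|\Theta|\,\Prob\{\|U\|_\infty>\sqrt b\}+|\Theta'|\,|W|\,\E p^*(Y).
\end{align*}
Letting $b\to\infty$ and using Lemma \ref{peak}, we get $|W|^{1/d}\ge e^{-6}\rho_n$. In particular, $W$ is a convex body. If $t\le3d$, then $B(L/n)\subset4K_n$, and \eqref{converse} follows.

Suppose that $t>3d$, and let $u\notin W-W$. The events $\{T\in W\}$ and $\{T-u\in W\}$ are disjoint. So the first of them is a test of $\theta=0$ against $\theta=u$ with both error probabilities at most $\delta$. By \eqref{tensor} and \eqref{lecam}, $2\delta\ge\frac12e^{-2nD(u)}$. Since $t>3$,
\begin{align*}
nD(u)\ge\frac{t-\log4}2>\frac t4.
\end{align*}
Thus $B(t/(4n))\subset W-W$. Since $L\le4t/3$, \eqref{scale} gives $B(L/n)\subset6(W-W)$. By \eqref{RS}, $|B(L/n)|^{1/d}\le24|W|^{1/d}$.
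\end{proof}

The last paragraph is a finite-sample, multivariate form of the testing argument used for tail exponents on the line by Sievers \cite{Si} and, in non-regular families, by Hayashi \cite{Ha}.

\begin{proof}[Proof of Corollary \ref{cor2}]
Liang and Barron \cite{LB} proved that, in a location family with finite second moments, the predictive density of the flat prior is minimax for this loss. Its risk is
\begin{align*}
\kappa_n=h(Z_{n+1}-Z_1|Y)-h(Z_1)=h_n-h_{n+1},
\end{align*}
because $h_n=nh(Z_1)-h(Y)$. As a minimax risk, $\kappa_n$ is nonincreasing. By \eqref{entropy} and \eqref{main}, the numbers $h_n$, $d\log\rho_n$ and $\frac12\log\det V_n$ differ by at most $Cd$.

Let $m:=\lceil n/2\rceil$. By \eqref{scale}, $\rho_m\le3\rho_{n+1}$. Hence $n\kappa_n/2\le h_m-h_{n+1}\le Cd$. Conversely, averaging $q$ independent copies of $T_n$ shows that $V_{qn}\preceq V_n/q$. Hence
\begin{align*}
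qn\kappa_n\ge h_n-h_{qn}\ge\frac d2\log q-Cd\ge d
\end{align*}
for a sufficiently large universal integer $q$.
\end{proof}

\section{Covariance of a combined estimator}\label{s5}
The following lemma bounds the determinant of a mean covariance matrix by means of log-determinants. The recursion uses the new estimator in the directions where its conditional covariance is small, and keeps the old one in the other directions. A single deterministic matrix $\Gamma$ specifies what ``small'' means at all stages. No log-concavity is needed.

\begin{lem}\label{combine}
Let $(\varepsilon_j,Y_j)$, $0\le j\le J$, be independent pairs, where $\varepsilon_j$ is a square integrable vector in $\R^k$ with $\E[\varepsilon_j|Y_j]=0$. Put $A_j:=\Cov(\varepsilon_j|Y_j)$, and assume that $A_0$ is deterministic and positive definite. Then there are matrices $R_j=R_j(Y_j)$ such that
\begin{align*}
\eta_0:=\varepsilon_0,\qquad\eta_j:=R_j\eta_{j-1}+(I-R_j)\varepsilon_j\quad(1\le j\le J)
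\end{align*}
satisfy
\begin{align}
\log\det\E\eta_J\eta_J^\top\le32\sum_{j=0}^J\E\log\det(I+16^{j-J}A_j). \label{comb}
\end{align}
\end{lem}
\begin{proof}
Put $G_j:=16^{j-J}A_j$. For positive definite $\Gamma$, define
\begin{align*}
\Phi(\Gamma):=\log\det\Gamma+32\sum_{j=0}^J\E\log\frac{\det(\Gamma+G_j)}{\det\Gamma}.
\end{align*}
This function is finite, and it may be differentiated under the expectation because $(\Gamma+G_j)^{-1}\preceq\Gamma^{-1}$. Each term of the sum is nonnegative. Let $\gamma_1,\ldots,\gamma_k$ be the eigenvalues of $G_0^{-1}\Gamma$. Keeping only $j=0$, we get
\begin{align*}
\Phi(\Gamma)\ge\log\det G_0+\sum_{i=1}^k\bigl(\log\gamma_i+32\log(1+1/\gamma_i)\bigr).
\end{align*}
Each summand is nonnegative and tends to infinity as $\gamma_i\to0$ or $\gamma_i\to\infty$. So $\Phi$ has a minimizer, which we call $\Gamma$ from now on. We have $\log\det\Gamma\le\Phi(\Gamma)\le\Phi(I)$, and $\Phi(I)$ is the right side of \eqref{comb}. We set
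\begin{align*}
R_j:=G_j(\Gamma+G_j)^{-1}\qquad(0\le j\le J).
\end{align*}
It remains to show that $\E\eta_J\eta_J^\top\preceq\Gamma$.

The derivative of $\Phi$ vanishes at $\Gamma$, which reads
\begin{align*}
\Gamma^{-1}=32\sum_{j=0}^J\E\bigl[\Gamma^{-1}-(\Gamma+G_j)^{-1}\bigr].
\end{align*}
After multiplying all vectors by $\Gamma^{-1/2}$, we may assume that $\Gamma=I$ in this equation and in the recursion. Then the $R_j$ are symmetric, $0\preceq R_j\preceq I$, and $32\sum_j\E R_j=I$. In particular,
\begin{align}
\E R_j^2\preceq\E R_j\preceq\frac1{32}I. \label{contract}
\end{align}

We prove by induction that $S_j:=\E\eta_j\eta_j^\top\preceq16^{J-j}I$. Since $R_0$ is deterministic, \eqref{contract} gives $G_0\preceq I$. So $S_0=16^JG_0\preceq16^JI$. For $j\ge1$, the vector $\eta_{j-1}$ is independent of $(\varepsilon_j,Y_j)$, and the cross terms vanish because $\E[\varepsilon_j|Y_j]=0$. Therefore
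\begin{align*}
S_j&=\E[R_jS_{j-1}R_j]+16^{J-j}\,\E[G_j(I+G_j)^{-2}]\\
&\preceq16^{J-j+1}\,\E R_j^2+\frac{16^{J-j}}4I
\preceq\Bigl(\frac12+\frac14\Bigr)16^{J-j}I.
\end{align*}
The case $j=J$ completes the proof.
\end{proof}

\section{Minimax risks in several families}\label{s6}
\subsection{The case of a radial density}
Let $f(x)$ depend only on $\|x\|_2$. Then $B(r)$ is a Euclidean ball, whose radius $\omega(r)$ is the modulus of the two-point problem. The unit ball has $|B_2^d|^{1/d}\asymp d^{-1/2}$, so Corollary \ref{cor1} becomes
\begin{align*}
\mathcal R_n\asymp\omega(d/n)^2.
\end{align*}
Thus estimating $d$ coordinates from $n$ observations is as hard as testing two points from $n/d$ observations.

\subsection{The case of a convex body}
Let $f$ be uniform on a convex body $K$. Then $e^{-D(u)}=|K\cap(K+u)|/|K|$. The polar projection body $\Pi^\circ K$ is the unit ball of the norm $u\mapsto\|u\|_2\,|P_{u^\perp}K|$.

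\begin{prop}\label{body}
For $n\ge d$,
\begin{align*}
\rho_n\asymp\frac dn\,|K|\,|\Pi^\circ K|^{1/d}.
\end{align*}
\end{prop}
\begin{proof}
Put $N(u):=\|u\|_{\Pi^\circ K}/|K|$. For $z\in u^\perp$, let $\ell(z)$ be the length of the chord $K\cap(z+\R u)$. Then
\begin{align*}
1-e^{-D(u)}=\frac1{|K|}\int_{P_{u^\perp}K}\min\{\ell(z),\|u\|_2\}\,dz.
\end{align*}
So $1-e^{-D(u)}\le N(u)$, and $D(su)/s\to N(u)$ as $s\downarrow0$. By convexity, $D(u)\ge N(u)$. For $0<r\le1$ it follows that
\begin{align*}
\{N\le r/2\}\subset B(r)\subset\{N\le r\}.
\end{align*}
We take $r=d/n$.
\end{proof}

Hence $(\det V_n)^{1/d}$ follows the non-regular law $n^{-2}$ from $n=d$ onward, for every convex body.

\subsection{The case of an $\ell_p$ ball}
\begin{prop}\label{lp}
Let $f$ be uniform on the unit ball of $\ell_p^d$, where $1\le p\le\infty$. Then, uniformly in $n$, $d$ and $p$,
\begin{align*}
\mathcal R_n\asymp\frac{d^{1-2/p}}{n^2}\Bigl(1+\frac{\min\{n,d\}}p\Bigr).
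\end{align*}
\end{prop}
\begin{proof}
For a product density, Pitman's estimator acts coordinatewise. So for $p=\infty$ the claim follows from the case $d=1$ of Theorem \ref{thm1} and Proposition \ref{body}. Let $p<\infty$ and $a:=d^{1/p}$. By Corollary \ref{cor1}, and since $\rho_n\asymp(d/n)\rho_d$ for $n\ge d$, it suffices to show that
\begin{align}
\rho_n\asymp\frac1a\Bigl(\frac1n+\frac1{\sqrt{np}}\Bigr)\qquad(n\le d). \label{lpgoal}
\end{align}

Let $\varphi$ be the density proportional to $\exp(-\|x\|_p^p)$, with distance $D_\varphi$ and level sets $B_\varphi(r)$. It is a product density. Applying Theorem \ref{thm1} in dimensions $d$ and $1$, and then Lemma \ref{onedim} of Appendix \ref{B}, we get
\begin{align}
|B_\varphi(d/n)|^{1/d}\asymp\frac1n+\frac1{\sqrt{np}}. \label{product}
\end{align}

We now compare $B_\varphi(r)$ with $B(r)$ for $1\le r\le d$. Let $R^p$ have the gamma distribution with shape $1+d/p$ and scale $1$. Integration over the level sets of $\varphi$ gives
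\begin{align*}
\int\min\{\varphi(x),\varphi(x+u)\}\,dx=\E e^{-D(u/R)}.
\end{align*}
We have $\E R^{-p}=p/d$ and $\E e^{R^p/2}=2^{1+d/p}\le4^d$. By Markov's inequality,
\begin{align*}
\Prob\{R<a/3\}\le p\,3^{-p}\le\frac12,\qquad
\Prob\{R>12a\}\le4^de^{-6d}\le\frac14e^{-2d}.
\end{align*}
Since $D(u/R)$ is nonincreasing in $R$, \eqref{lecam} yields
\begin{align*}
\frac12e^{-D(3u/a)}\le e^{-D_\varphi(u)},\qquad
\frac12e^{-2D_\varphi(u)}\le e^{-D(u/(12a))}+\frac14e^{-2d}.
\end{align*}
The first inequality shows that $D(3u/a)\le r$ implies $D_\varphi(u)\le2r$. The second shows that $D_\varphi(u)\le r$ implies $D(u/(12a))\le4r$. By \eqref{scale},
\begin{align*}
\frac a6B(r)\subset B_\varphi(r)\subset48a\,B(r).
\end{align*}
With $r=d/n$ and \eqref{product}, this proves \eqref{lpgoal}.
\end{proof}

For the Euclidean ball the risk is of order $\min\{n,d\}/n^2$. So the sample mean is optimal up to a constant until $n$ reaches the order of $d$, although the Fisher information is infinite.

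\subsection{The case without symmetry}
By \eqref{scale}, multiplying $D$ by a factor between $1/2$ and $2$ changes $\rho_n$ by at most a factor $2$. The mean square error has no such stability.

\begin{prop}\label{notrace}
For every $d$ there are two log-concave densities on $\R^d$ whose distances satisfy $D_1/2\le D_2\le2D_1$ everywhere, while their minimax mean square errors differ by a factor of at least $d/2$ for every $n$.
\end{prop}
\begin{proof}
Let $Z$ have independent standard exponential coordinates. For this law, $D(u)=\|u\|_1/2$ and $V_n=n^{-2}I$. Define
\begin{align*}
Su:=(u_1+\cdots+u_d,u_2,\ldots,u_d),\qquad\Lambda:={\rm diag}(\sqrt d,1,\ldots,1),
\end{align*}
and take the densities of $\Lambda Z$ and $\Lambda SZ$. Their distances are $\|\Lambda^{-1}u\|_1/2$ and $\|S^{-1}\Lambda^{-1}u\|_1/2$. Both $S$ and $S^{-1}$ have norm at most $2$ on $\ell_1^d$, so these are within a factor $2$ of each other. The two risks are $(2d-1)/n^2$ and $(d^2+d-1)/n^2$.
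\end{proof}

Thus no benchmark that depends only on the order of magnitude of $D$ can give $\mathcal R_n$ for all log-concave densities.

\section{Conclusion}
For a known log-concave density, two-point distances determine the following up to universal constants, in every dimension and at every sample size: the $d$-th root of the minimax generalized variance, the volume radius of the smallest convex error region at each confidence level, and, under irreducible symmetry, the minimax mean square error. Proposition \ref{notrace} shows that the last statement needs some assumption of this kind.

We have not treated unknown densities, which are also part of the programme proposed in \cite{CV}. Also, our proof of Theorem \ref{thm1} splits the sample. We do not know whether that theorem extends, as Theorem \ref{thm3} does, to every linear model with log-concave noise.

\appendix
\section{Lemmas concerning isotropic convex bodies}\label{A}
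In this appendix, $K\subset\R^k$ is a symmetric convex body whose uniform distribution has identity covariance. The first lemma is standard (see \cite{BGVV} for background).

\begin{lem}\label{shadow}
Every subspace $E$ of dimension $j\ge1$ satisfies $|P_EK|^{1/j}\le Ck/j$.
\end{lem}
\begin{proof}
The marginal on $E$ of the uniform distribution on $K$ is even and log-concave. So its density is largest at $0$, where it equals $|K\cap E^\perp|/|K|$. Its entropy is therefore at least $\log(|K|/|K\cap E^\perp|)$. The entropy is also at most $\frac j2\log(2\pi e)$, because the covariance is the identity. By \eqref{RS},
\begin{align*}
|P_EK|\le\binom kj(2\pi e)^{j/2}\le(Ck/j)^j.
\end{align*}
For $j=k$ we use the convention $|\{0\}|=1$.
\end{proof}

\begin{lem}\label{quarter}
Let $\xi$ have a log-concave density on $\R^k$, and put $a:=\E\|\xi\|_K$. Then $\Tr\bigl[(\Cov\xi)^{1/4}\bigr]\le Ck\sqrt a$.
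\end{lem}
\begin{proof}
Let $\sigma_1\ge\cdots\ge\sigma_k$ be the eigenvalues of $\Cov\xi$, and let $E$ be spanned by eigenvectors for the first $j$ of them. We have $\E\|P_E\xi\|_{P_EK}\le a$. The nonnegativity of relative entropy gives
\begin{align*}
h(P_E\xi)\le j+\log\int_Ee^{-j\|x\|_{P_EK}/a}\,dx
=j+\log\bigl(j!\,(a/j)^j|P_EK|\bigr).
\end{align*}
The vector $P_E\xi$ is log-concave, so \eqref{slicing} and Lemma \ref{shadow} give
\begin{align*}
\sigma_j^{1/2}\le(\sigma_1\cdots\sigma_j)^{1/(2j)}\le Ca|P_EK|^{1/j}\le Cak/j.
\end{align*}
The claim follows from $\sum_{j=1}^k(k/j)^{1/2}\le2k$.
\end{proof}

\section{A one-dimensional modulus}\label{B}
\begin{lem}\label{onedim}
Let $1\le p<\infty$, and let $D$ be the distance of the density $\varphi(x)=e^{-|x|^p}/(2\Gamma(1+1/p))$ on $\R$. Then the interval $\{D\le1/n\}$ has length of order $1/n+1/\sqrt{np}$, uniformly in $n$ and $p$.
\end{lem}
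\begin{proof}
Put $w(u):=\min\{pu^2,|u|\}$ and
\begin{align*}
H(u):=\int\bigl(\sqrt{\varphi(x+u)}-\sqrt{\varphi(x)}\bigr)^2dx=2(1-e^{-D(u)}).
\end{align*}
The gamma function lies between $1/2$ and $1$ on $[1,2]$. Hence
\begin{align*}
H(u)&\le u^2\int\bigl((\sqrt\varphi)'\bigr)^2dx
=\frac{p\,\Gamma(2-1/p)}{4\Gamma(1+1/p)}\,u^2\le\frac{pu^2}2,\\
H(u)&\le\int|\varphi(x+u)-\varphi(x)|\,dx\le2\varphi(0)|u|\le2|u|.
\end{align*}
So $1-e^{-D}\le w$, and $w(u)\le1/(2n)$ implies $D(u)\le1/n$.

Conversely, let $0<u\le1/p$ and $1\le x\le1+1/p$. Then $(x+u)^p-x^p\ge pu$ and $\varphi(x)\ge e^{-e}/2$. Therefore
\begin{align*}
2D(u)\ge H(u)\ge\frac{e^{-e}}{2p}\bigl(1-e^{-pu/2}\bigr)^2\ge cpu^2.
\end{align*}
For $u\ge1/p$, convexity gives $D(u)\ge pu\,D(1/p)\ge cu$. Thus $D\ge cw$ everywhere. Finally, $w(u)\le s$ holds if and only if $|u|\le\max\{s,\sqrt{s/p}\}$.
\end{proof}

\end{document}
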